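\documentclass[12pt,twoside]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\hfill\rule{.09in}{.10in}\medskip}

\begin{document}

\title{The exact rate of convergence of the Szeg\H{o} kernel method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of the uniform error of the Szeg\H{o} kernel
method for the conformal mapping of a piecewise analytic Jordan domain.
If $\lambda\pi$ is the smallest exterior angle, then the error is
$O(n^{-\lambda/(2-\lambda)}\log n)$ for $0<\lambda\le 3/2$, and
$O(n^{-(3-\lambda)/(2-\lambda)})$ for $3/2<\lambda<2$. This improves
Pritsker's bound $O(n^{-\lambda/(4-2\lambda)})$, whose exponent was
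believed to be sharp. The new rates are attained, with explicit
constants, by every domain for which $1/(2-\lambda)$ is not an odd
integer. For the other domains the order is expressed through the
reflections in the boundary arcs. We also obtain strong asymptotics for
the contour orthogonal polynomials inside the domain.
\\
\\
{\bf Keywords.} Conformal mapping, Szeg\H{o} kernel, orthogonal
polynomials, corners, Wiener--Hopf equation.
\\
\\
{\bf 2020 MSC.} Primary 30C40, 30E10; Secondary 30C30, 41A25, 42C05.
\end{abstract}

\section{Uniform approximation of conformal maps by the Szeg\H{o} kernel
polynomials}

Let $G$ be a Jordan domain with rectifiable boundary $L$, let
$\zeta\in G$, and let $\varphi$ map $G$ conformally onto the unit disk
$D$, with $\varphi(\zeta)=0$ and $\varphi'(\zeta)>0$. Polynomial
approximations to $\varphi$ are classically produced by
orthogonalization. Orthogonalization over the area of $G$ gives the
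Bieberbach polynomials, and orthogonalization over $L$ gives the
Szeg\H{o} kernel method (see Gaier \cite{Ga}). We determine the true rate
of uniform convergence of the second method for piecewise analytic $L$.

Thus $L$ will consist of finitely many arcs, each the image of a segment
under a map conformal near that segment. The arcs meet at the points
$z_1,\ldots,z_m$, with exterior angles $\lambda_j\pi$. We assume
throughout that
\[
\lambda:=\min_j\lambda_j\in(0,2).
\]
We call $z_j$ a {\it corner} if $\lambda_j<2$ (even when $\lambda_j=1$),
and a {\it cusp} if $\lambda_j=2$.

Equip the Smirnov space $E_2(G)$ with the inner product
\[
(f,g):=\frac1{2\pi}\int_L f(z)\overline{g(z)}\,|dz|.
\]
The orthonormal polynomials $p_k$, taken with positive leading
coefficients, form a basis of $E_2(G)$. The reproducing kernel is
\[
K(z,\zeta)=\sum_{k=0}^\infty\overline{p_k(\zeta)}p_k(z)
=\sqrt{\varphi'(z)\varphi'(\zeta)}
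\]
(see \cite{Du}, \cite{Po}, \cite{Sz}). With
$K_n(z,\zeta):=\sum_{k=0}^n\overline{p_k(\zeta)}p_k(z)$, the
approximating polynomials are
\begin{equation}\label{J}
J_{2n+1}(z):=\frac1{K_n(\zeta,\zeta)}\int_\zeta^zK_n(t,\zeta)^2\,dt .
\end{equation}
These are the polynomials of Pritsker \cite{Pr1}, who normalizes
arclength differently. He proved that
\begin{equation}\label{old}
\|\varphi-J_{2n+1}\|_\infty\le C\,n^{-\frac{\lambda}{4-2\lambda}},
\end{equation}
where $\|\cdot\|_\infty$ is the uniform norm on $\overline G$. Earlier
rates required a smooth boundary (see \cite[pp. 130--131]{Ga}). In
\cite{Pr2} he extended \eqref{old} to the spaces $E_p(G)$, and stated the
belief that the resulting exponents are sharp. We know of no later
improvement. Our first theorem shows that the exponent in \eqref{old} is
not sharp for any $\lambda$.

\begin{theorem}\label{thm1.1}
Let $F\subset G$ be compact. For $\zeta\in F$ and $n\ge2$,
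\begin{equation}\label{upper}
\|\varphi-J_{2n+1}\|_\infty\le C(G,F)
\begin{cases}
n^{-\frac{\lambda}{2-\lambda}}\log n,&0<\lambda\le3/2,\\[2pt]
n^{-\frac{3-\lambda}{2-\lambda}},&3/2<\lambda<2.
\end{cases}
\end{equation}
\end{theorem}

Neither the logarithm nor the change of exponent at $\lambda=3/2$ can be
removed. To state this precisely, let $\Psi$ map $\{|w|>1\}$ conformally
onto $\Omega:=\overline\C\setminus\overline G$, with $\Psi(\infty)=\infty$
and $\Psi'(\infty)>0$. Put
\[
\Phi:=\Psi^{-1},\quad\omega_j:=\Phi(z_j),\quad u_j:=\varphi(z_j),\quad
\rho:=\bigl(\sqrt{\varphi'}\circ\Psi\bigr)\sqrt{\Psi'}\ \mbox{ on }
\T:=\partial D,
\]
where the roots are positive at $\zeta$ and at $\infty$. At a corner we
set
\begin{equation}\label{dj}
\nu_j:=\frac1{2-\lambda_j},\qquad
d_j:=\lim_{\T\ni w\to\omega_j}|w-\omega_j|^{1-\nu_j}\rho(w).
\end{equation}
This limit exists and is not zero, by Lemma \ref{lens} below.

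\begin{theorem}\label{thm1.2}
Suppose that $\nu:=1/(2-\lambda)$ is not an odd integer. Let
\begin{equation}\label{Aj}
A_j:=\frac{\lambda^\nu}{\sqrt{\lambda\nu}}\,
\frac{\Gamma\left(\frac{1+\nu}2\right)}{\Gamma\left(\frac{1-\nu}2\right)}
\,d_j\quad\mbox{if }\lambda_j=\lambda,\qquad A_j:=0\quad\mbox{otherwise}.
\end{equation}
If $0<\lambda\le3/2$, then
\begin{equation}\label{asA}
\lim_{n\to\infty}\frac{n^{\frac\lambda{2-\lambda}}}{\log n}\,
\|\varphi-J_{2n+1}\|_\infty=2\max_j|A_j|^2>0 .
\end{equation}
If $3/2<\lambda<2$, then, uniformly for $w\in\T$,
\begin{equation}\label{asB}
n^{\frac{3-\lambda}{2-\lambda}}\,(\varphi-J_{2n+1})(\Psi(w))
=2w^{n+2}\rho(w)\sum_{j=1}^m\frac{A_j\,\omega_j^{-n}}{\omega_j-w}+o(1).
\end{equation}
In both cases \eqref{upper} gives the exact order of the error for all
large $n$.
\end{theorem}

For example, if $G$ is a square centered at $\zeta$, then \eqref{asA} and
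the Schwarz--Christoffel formulas give
\[
\|\varphi-J_{2n+1}\|_\infty\sim\frac{9\,\Gamma(1/4)^8}{2048\,\pi^4}\,
\frac{\log n}{n^3},
\]
whereas \eqref{old} gives $O(n^{-3/2})$. Andrievskii and Gaier \cite{AG}
proved that the error of the Bieberbach polynomials is
$O(n^{-\lambda/(2-\lambda)}\sqrt{\log n})$. Under the hypothesis of
Theorem \ref{thm1.2}, the Szeg\H{o} kernel method therefore reaches the
same power of $n$ if and only if the largest interior angle is at least
$\pi/2$.

At the excluded interior angles $\pi,\pi/3,\pi/5,\ldots$, the leading
term of $\sqrt{\varphi'}$ is analytic, and the angle alone does not
determine the rate. We attach an index $\kappa_j$ to each corner. If
$\nu_j$ is not an odd integer, let $\kappa_j:=0$. Otherwise let $r_1,r_2$
be the Schwarz reflections in the two arcs at $z_j$, and let
$\mathcal M_j$ be the $\nu_j$-th iterate of $r_1\circ r_2$. This germ is
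holomorphic, fixes $z_j$ and has derivative $1$ there. Define
$\kappa_j\ge1$ by
\[
\mathcal M_j(z)=z+a(z-z_j)^{\kappa_j+1}+\cdots,\qquad a\ne0,
\]
with $\kappa_j:=\infty$ if $\mathcal M_j$ is the identity. (The last case
is the reflection invariance of \cite{MW}.) Put
\[
s_j:=\lambda_j\nu_j,\qquad\mu_j:=\lambda_j(\nu_j+\kappa_j),\qquad
\sigma_j:=\lambda_j(\nu_j+2\kappa_j)
\]
at a corner, and $s_j=\mu_j=\sigma_j:=\infty$ at a cusp. Let
$s\le\mu\le\sigma$ be the respective minima over $j$. Then
$s=\lambda/(2-\lambda)$, and $s=\mu=\sigma$ in the setting of Theorem
\ref{thm1.2}.

\begin{theorem}\label{thm1.3}
If $\sigma<\infty$, then for all large $n$
\begin{equation}\label{order}
\|\varphi-J_{2n+1}\|_\infty\asymp
n^{-\sigma}\log n+n^{-(\sigma+3)/2}+n^{-\mu}.
\end{equation}
If $\sigma=\infty$, then the error decreases faster than every power of
$n$. The upper bounds are uniform for $\zeta$ in compact subsets of $G$.
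\end{theorem}

Here $\asymp$ means that the ratio lies between two positive constants.
For a stadium, bounded by two segments and two semicircles, we have
$\lambda_j=\kappa_j=1$, and the error is of exact order $n^{-2}$.

Whenever $\sigma<\infty$, formula \eqref{defA} below defines numbers
$A_j$ that are nonzero exactly when $\sigma_j=\sigma$. They reduce to
\eqref{Aj} in the setting of Theorem \ref{thm1.2}, and they also describe
the error inside $G$.

\begin{theorem}\label{thm1.4}
If $\sigma<\infty$, then, uniformly on compact subsets of $G$,
\[
\lim_{n\to\infty}n^\sigma(\varphi-J_{2n+1})
=\frac1\sigma\sum_{j=1}^m|A_j|^2
\left(2u_j\log\frac1{1-\overline{u}_j\varphi}-\varphi\right).
\]
\end{theorem}

The limit has a nonzero derivative at $\zeta$. Hence the interior bound
$O(n^{-\lambda/(2-\lambda)})$ of \cite[Theorem 1.4]{Pr1} is sharp in the
setting of Theorem \ref{thm1.2}. If moreover $\lambda\le3/2$, the error
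on $\overline G$ exceeds the interior error only by a logarithmic factor.

Estimate \eqref{old} comes from bounding the uniform error by the
$E_2(G)$ error of $K_n$. We instead solve an equation for the latter
error, one junction point at a time, and keep the cancellation in
\eqref{J}. Several ingredients have antecedents. Continuation into
lens-shaped regions and the use of the Fej\'er--Riesz inequality follow
\cite{AG} and \cite{Pr1}. Mi\~na-D\'{\i}az used Cauchy integrals over an
inner and an outer contour for analytic curves \cite{MD1}, and found the
contribution of corners to Faber polynomials \cite{MD2}.
Mi\~na-D\'{\i}az and Wennman \cite{MW} expanded Bergman polynomials in
integral transforms of $\Phi^k\Phi'$, $k\ge n$, when $\varphi$ is
analytic on $\overline G$. A strict contraction property underlies the
exterior asymptotics of Bergman polynomials in \cite{St} and \cite{BS}.
Johansson and Viklund \cite{JV} analyzed the Grunsky operator at a corner
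through a scale-invariant kernel. We do not treat inward cusps
($\lambda=0$), or the spaces $E_p(G)$ with $p\ne2$.

\section{Contour orthogonal polynomials inside the domain}

It was shown in \cite[Theorem 2.1]{Pr1} that
$p_n=O(n^{-\lambda/(4-2\lambda)})$ on compact subsets of $G$. We gain a
factor $n^{-1/2}$ and identify the leading term.

\begin{theorem}\label{thm2.1}
If $\sigma<\infty$, then, uniformly on compact subsets of $G$,
\begin{equation}\label{pn}
p_n(z)=n^{-\frac{\sigma+1}2}\left(\sqrt{\varphi'(z)}\sum_{j=1}^m
\frac{\overline{A}_j\,\omega_j^n}{1-\overline u_j\varphi(z)}+o(1)\right).
\end{equation}
\end{theorem}

In the setting of Theorem \ref{thm1.2}, the exponent $(\sigma+1)/2$
equals $1/(2-\lambda)$. If exactly $m_0$ of the $A_j$ are nonzero, then
Hurwitz's theorem shows that $p_n$ has at most $m_0-1$ zeros on a given
compact subset of $G$, for all large $n$.

We next put $z=\zeta$ in \eqref{pn} and sum the squared moduli. The terms
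containing $(\omega_i\overline\omega_j)^k$, $i\ne j$, are negligible by
partial summation, and we arrive at the following result on Fourier
series.

\begin{theorem}\label{thm2.2}
If $\sigma<\infty$, then, with the supremum taken over the unit ball of
$E_2(G)$,
\begin{equation}\label{tail}
\sup_{f}\Bigl|f(\zeta)-\sum_{k=0}^n(f,p_k)p_k(\zeta)\Bigr|^2
=\sum_{k>n}|p_k(\zeta)|^2
\sim\frac{\varphi'(\zeta)}{\sigma\,n^\sigma}\sum_{j=1}^m|A_j|^2 .
\end{equation}
\end{theorem}

Thus the $E_2(G)$ estimate of \cite[Theorem 1.2]{Pr1} is sharp when $\nu$
is not an odd integer. The Julia polynomial $J_{n,2}$ of \cite{Pr2}
equals $J_{2n+1}/K_n(\zeta,\zeta)$, and approximates
$\varphi/\varphi'(\zeta)$. Since
$K_n(\zeta,\zeta)=\varphi'(\zeta)+O(n^{-\sigma})$ by \eqref{tail}, its
uniform error also has the order \eqref{order}.

\section{Proofs}

We set $N:=n+1$ and assume that $N$ is large. The notation
$A\lesssim B$ means $A\le CB$, with $C$ independent of $N$ and of the
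variable points and functions, and $c$ denotes various positive
constants. Moving $\zeta$ in a compact set $F$ composes $\varphi$ with
M\"obius maps from a compact family, all conformal in one neighborhood of
$\overline D$. For this reason the same contours serve all $\zeta\in F$
below, and all $\lesssim$ and $O$ estimates are uniform for $\zeta\in F$.

It is convenient to replace every infinite $s_j$ or $\sigma_j$ by one
fixed finite number, which may be taken arbitrarily large, and to keep
the relation $\mu_j=(s_j+\sigma_j)/2$. If $\sigma<\infty$, we take this
number to be at least $2\sigma+4$. Then $s,\mu,\sigma$, and the indices
at which they are attained, do not change.

\subsection{Continuation across the boundary}

We need the following part of Lehman's theorem \cite{Le}. Suppose that a
domain has an angle $\alpha\pi$, $0<\alpha\le2$, formed at the origin by
two analytic arcs. Then its conformal mapping onto a disk continues
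analytically, near the origin, to each sector $|\arg z|<C$ of the Riemann
surface of the logarithm. It equals
$\mbox{const}+(b+o(1))z^{1/\alpha}$ there as $z\to0$, with $b\ne0$. The
inverse mapping has the same property with the exponent $\alpha$, and
both formulas may be differentiated.

Let $h:=\varphi\circ\Psi$ on $\T$, so that $h'=\rho^2$. Write
$h(e^{it})=e^{iH(t)}$ and $\omega_j=e^{it_j}$. The midpoints between
consecutive $t_j$ cut a period into closed intervals $\Delta_j\ni t_j$.
Put $v(t):=|H(t)-H(t_j)|$ for $t\in\Delta_j$.

\begin{lemma}\label{lens}
There is a function $\delta(t)=c\prod_j|\sin\frac{t-t_j}2|^{q_j}$, with
$q_j=1$ at corners and $q_j\ge3$ at cusps, such that for $t\ne t_j$ the
function $H$ is analytic in the disk $|\tau-t|<2\delta(t)$, and
\begin{equation}\label{koebe}
|H'(\tau)/H'(t)-1|\le1/2\ \mbox{ in this disk},\qquad
\delta(t)H'(t)\asymp v(t).
\end{equation}
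At a corner the limit \eqref{dj} exists and is not zero, so that
$H'(t)\sim|d_j|^2|t-t_j|^{s_j-1}$. At a cusp, $v$ and $H'$ tend to zero
faster than every power of $|t-t_j|$.
\end{lemma}

\noindent{\bf Proof.} For $z=\Psi(e^{it})$ near $z_j$, let $b(z)$ be the
distance from $z$ to the other arc that ends at $z_j$. Then
$b(z)\asymp|z-z_j|^p$, where $p=1$ at a corner. At a cusp $p\ge2$ is an
integer, because distinct analytic arcs have finite order of contact. By
reflection, $\varphi$ and $\Phi$ are univalent and zero-free in the disk
of radius $c\,b(z)$ about $z$. By Koebe's theorem, $H$ is univalent in a
disk about $t$ of radius comparable to $b(z)|\Phi'(z)|$. By Lehman's
theorem this is comparable to $|t-t_j|^{2p-1}$. We take $q_j=2p-1$, and
the distortion theorem gives the first part of \eqref{koebe} when the
constant in $\delta$ is small.

At a corner, Lehman's theorem shows that the two one-sided limits in
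\eqref{dj} exist and have equal nonzero moduli. As we pass the corner in
the positive direction, $\arg(z-z_j)$, continued through $G$, changes by
$-\pi/\nu_j$. At the same time $\arg(w-\omega_j)$, continued through
$|w|>1$, changes by $\pi$. So $\arg\sqrt{\varphi'}$ and $\arg\sqrt{\Psi'}$
change by $-\pi(\lambda_j-1)/2$ and $\pi(\lambda_j-1)/2$, and the two
limits agree. Since $H'=|\rho|^2$ and $2\nu_j-1=s_j$, the assertions for
a corner follow.

At a cusp, the relation $\delta H'\asymp v$ means that
$b(z)|\varphi'(z)|\asymp|\varphi(z)-u_j|$. The inequality $\lesssim$ is
Koebe's theorem, since $\varphi$ omits $u_j$ in the disk about $z$.
Conversely, join $z$ to the other arc by a segment in $\overline G$ of
length comparable to $b(z)$. The function $\varphi$ is univalent in the
disk of radius $c\,b(z)$ about each point of this segment, so
$|\varphi'|\asymp|\varphi'(z)|$ on it. The image of the segment joins
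points of $\T$ on opposite sides of $u_j$, which gives $\gtrsim$. Thus
$|(\log v)'|\asymp|t-t_j|^{-q_j}$, and integration proves the last
assertion. \db

Let $\gamma^\pm$ be the curves $e^{it\pm\delta(t)}$, oriented by
increasing $t$, and let $\gamma_j^\pm$ be their parts with
$t\in\Delta_j$. The functions $h$ and $\rho$ are analytic on and between
these curves, except at the $\omega_j$, and
\begin{equation}\label{refl}
\overline{h(1/\overline w)}=1/h(w),\qquad
\overline{\rho(1/\overline w)}=w\rho(w)/h(w),
\end{equation}
because this is true on $\T$. By Lemma \ref{lens}, on $\gamma_j^-$ we
have
\begin{equation}\label{geom}
1-|h|\asymp|h-u_j|\asymp v,\qquad|\rho|^2|dw|\asymp|dv|,\qquad
|w|\le\exp(-cv^{1/s_j}).
\end{equation}
Write $\|\cdot\|_\gamma$ for the $L^2$ norm with respect to arclength on
$\gamma$, and put
\[
\eta_j:=N^{-s_j/2},\qquad\theta_j:=\bigl\||w|^{N/2}\bigr\|_{\gamma_j^-}.
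\]
Then $\theta_j\asymp N^{-1/2}$ at a corner, and $\theta_j\to0$ at a cusp.
Integrating in the variable $N^{s_j}v$, we obtain from \eqref{geom} that
\begin{equation}\label{weights}
\bigl\||w|^{N/2}\rho\,(1+|\log(N^{s_j}v)|)\bigr\|_{\gamma_j^-}
\lesssim\eta_j,\qquad
\bigl\||w|^{N/2}\rho\,v\bigr\|_{\gamma_j^-}=o(\eta_j).
\end{equation}
By \eqref{refl}, the same estimates hold on $\gamma_j^+$ with
$|w|^{-N/2}$ in place of $|w|^{N/2}$.

We denote Fourier coefficients on $\T$ by $\hat f(k)$, and define
\[
a_j(w):=\sum_{k\ge0}\hat a_j(k)w^k,\qquad
\hat a_j(k):=\frac1{2\pi i}\int_{\gamma_j^+}\rho(\xi)\xi^{-k-1}d\xi .
\]

\begin{lemma}\label{data}
There are a compact set $\Sigma_j\supset\gamma_j^+$, which lies on or
outside $\gamma^+$ and meets $\T$ only at $\omega_j$, and a complex
measure $\alpha_j$ on $\Sigma_j$, such that as $k\to\infty$
\begin{gather}
\hat a_j(k)=\int\xi^{-k}d\alpha_j
=\omega_j^{-k}k^{-(\sigma_j+1)/2}(c_j+o(1)),\label{coef}\\
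\int|\xi|^{-k}d|\alpha_j|\lesssim k^{-(\sigma_j+1)/2}.\label{mass}
\end{gather}
At a corner, $|\xi-\omega_j|\lesssim\log|\xi|$ on $\Sigma_j$. At a corner
with $\kappa_j<\infty$, the ratio $c_j/d_j$ is nonzero and independent of
$\zeta$, and
\begin{equation}\label{cj}
c_j=\pi^{-1}\Gamma(\nu_j)\cos(\pi\nu_j/2)\,d_j\qquad\mbox{if }\kappa_j=0.
\end{equation}
Moreover, with $c_j'\ne0$ whenever $0<\kappa_j<\infty$,
\begin{equation}\label{hcoef}
\hat h(k)=\sum_j\omega_j^{-k}k^{-\mu_j-1}(c_j'+o(1)).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} At a cusp take $\Sigma_j=\gamma_j^+$ and
$d\alpha_j=\rho\,d\xi/(2\pi i\xi)$. Since $s_j$ is arbitrary in
\eqref{weights}, the integral in \eqref{mass} decreases faster than every
power of $k$. So does
$\int_{\gamma_j^+}h\,\xi^{-k-1}d\xi$, because $h-u_j=O(v)$ and the
constant $u_j$ contributes an exponentially small term.

Now let $z_j=0$ be a corner. Write $f=\sqrt{\varphi'}$ and
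$\varphi(z)-u_j\sim bz^{\nu_j}$. We claim that if $\kappa_j<\infty$, then
\begin{equation}\label{jump}
\begin{split}
f(ze^{2\pi i})-f(z)&=(b_1+o(1))\,z^{\kappa_j}f(z),\\
\varphi(ze^{2\pi i})-\varphi(z)&=(b_2+o(1))\,z^{\nu_j+\kappa_j},
\end{split}
\end{equation}
where $b_1\ne0$ is independent of $\zeta$, and $b_2\ne0$ if $\kappa_j>0$.
For $\kappa_j=0$ this is Lehman's theorem, with
$b_1=e^{\pi i(\nu_j-1)}-1$. Let $\nu_j$ be an odd integer. On the
logarithmic surface we have
$\varphi\circ r_1=\varphi\circ r_2=1/\overline\varphi$, so $\varphi$ is
invariant under $r_1\circ r_2$. For a suitable numbering of the arcs,
which does not affect $\kappa_j$, this map increases the argument by
$2\pi/\nu_j+o(1)$. Hence $\varphi(ze^{2\pi i})=\varphi(\mathcal M_j(z))$.
This gives the second line of \eqref{jump}, with $b_2=ab\nu_j$. We
differentiate it, using Cauchy's estimate in a larger sector, and divide
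by $f(ze^{2\pi i})+f(z)\sim2f(z)$. The first line follows, with
$b_1=a(\nu_j+\kappa_j)/2$. The same argument shows that both differences
vanish identically if $\kappa_j=\infty$.

For small $r_0$, the branches of $\rho$ on the two sides of $\omega_j$
both continue to $\{|\xi|>1,\ |\xi-\omega_j|\le r_0\}$. In this set we
deform the two halves of $\gamma_j^+$ into arcs of the circle
$|\xi-\omega_j|=r_0$ and the two sides of the slit $\xi=(1+r)\omega_j$,
$0\le r\le r_0$. This defines $\alpha_j$, and $\Sigma_j$ is the union of
the old and the new contour. The part off the slit contributes
$O(e^{-ck})$. On the slit, the two branches differ by
$\pm(f(ze^{2\pi i})-f(z))\sqrt{\Psi'(\xi)}$, where $z=\Psi(\xi)$. For
$\kappa_j=\infty$ this is zero. Otherwise, by \eqref{jump}, it is
asymptotic to a nonzero constant times $r$ to the power
\[
\lambda_j\left(\frac{\nu_j-1}2+\kappa_j\right)+\frac{\lambda_j-1}2
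=\frac{\sigma_j-1}2 .
\]
The ratio of this constant to $d_j$ does not depend on $\zeta$. Now
\eqref{coef} and \eqref{mass} follow from
$\int_0^{r_0}r^{p-1}(1+r)^{-k-1}dr\sim\Gamma(p)k^{-p}$. If $\kappa_j=0$,
the outgoing and incoming branches are asymptotic to
$d_j(-ir)^{\nu_j-1}$ and $d_j(ir)^{\nu_j-1}$, which gives \eqref{cj}. The
same deformation, applied to $h$, proves \eqref{hcoef}. \db

\subsection{An equation for the error}

We now work in $L^2=L^2(\T,|dw|/2\pi)$, with norm $\|\cdot\|$. Let
$\Pi_N$ be the orthogonal projection onto $w^NH^2$, and let $H^2_-$ be
the orthogonal complement of the Hardy space $H^2$. The operators
\[
Uf:=(f\circ\Psi)\sqrt{\Psi'},\qquad Vf:=(f\circ h)\rho
\]
are unitary from $L^2(L)$ and from $L^2$, respectively, onto $L^2$. We
have $\HH:=UE_2(G)=VH^2$ and $U\sqrt{\varphi'}=\rho$. Let $P$ be the
orthogonal projection onto $\HH$, and let $R$ be the complementary one.

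The curve $L$ is Ahlfors regular. By David's theorem \cite{Da}, $L^2(L)$
is the topological direct sum of $E_2(G)$ and the space of functions in
$E_2(\Omega)$ that vanish at infinity. The latter space is $U^{-1}H^2_-$.
Hence $\Pi_0:\HH\to H^2$ is an isomorphism, and so is its adjoint
$P:H^2\to\HH$. Consequently there is $q<1$ such that
\begin{equation}\label{contr}
\|Rf\|\le q\|f\|,\qquad f\in H^2 .
\end{equation}
The operator $U$ maps the polynomials of degree at most $n$ into the
kernel of $\Pi_N|_\HH$. It maps them onto this kernel, since both spaces
have dimension $N$.

By \eqref{contr}, $\Pi_NP\ge1-q^2$ on $w^NH^2$. So there is a unique
$x\in w^NH^2$ with
\begin{equation}\label{main}
\Pi_NPx=\Pi_N\rho,\qquad\mbox{that is,}\qquad
x=\Pi_N(\rho+y),\quad y:=Rx .
\end{equation}
Here $\rho-Px$ lies in the above kernel, and $Px$ is orthogonal to it.
Therefore
\begin{equation}\label{Px}
Px=U\sum_{k\ge N}(\sqrt{\varphi'},p_k)\,p_k .
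\end{equation}
Cauchy's theorem gives $\Pi_0\rho=\sum_ja_j$. Hence, by \eqref{coef},
\begin{equation}\label{xnorm}
\eps:=\|Px\|\le\|x\|\lesssim\|\Pi_N\rho\|\lesssim N^{-\sigma/2}.
\end{equation}

Write $Px=VE$ with $E\in H^2$, and put $I(u):=\int_0^uE(t)\,dt$. By
\eqref{Px}, $K_n(\cdot,\zeta)=\sqrt{\varphi'(\zeta)\varphi'}\,
(1-E\circ\varphi)$ and $K_n(\zeta,\zeta)=\varphi'(\zeta)(1-\eps^2)$. With
$u=\varphi(z)$, we obtain
$J_{2n+1}(z)=(1-\eps^2)^{-1}\int_0^u(1-E)^2dt$, and so
\begin{equation}\label{ident}
\varphi(z)-J_{2n+1}(z)
=\frac{2I(u)-\eps^2u-\int_0^uE^2\,dt}{1-\eps^2}=2I(u)+O(N^{-\sigma})
\end{equation}
uniformly on $\overline G$. Here we used the Fej\'er--Riesz inequality
\cite[Theorem 3.13]{Du}: for $f\in H^2$, the integral of $|f|^2$ over a
diameter is at most $\pi\|f\|^2$. It also gives $|I|\lesssim\eps$, and
$|J_{2n+1}|\le\pi$ for every $n$.

If $\sigma=\infty$, then \eqref{xnorm} holds with an arbitrarily large
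exponent, and \eqref{ident} proves this case of Theorem \ref{thm1.3}.
{\it From now on $\sigma<\infty$.}

We next split $R$ among the junction points. Arclength on $\gamma^-$ is a
Carleson measure in $D$, because $\delta$ is Lipschitz. So is the image
under $h$ of the measure $|\rho|^2|dw|$ on $\gamma^-$: by \eqref{geom},
it gives mass $O(r)$ to the annulus $1-r<|u|<1$. A function
$g=Vg_0\in\HH^\perp+\C\rho$ extends to $\gamma^+$ as $(g_0\circ h)\rho$.
Carleson's embedding theorem \cite[Theorem 9.3]{Du} and \eqref{refl} give
\begin{equation}\label{carl}
\|f\|_{\gamma^-}\lesssim\|f\|,\quad\|g\|_{\gamma^+}\lesssim\|g\|,\qquad
f\in H^2,\ g\in\HH^\perp+\C\rho .
\end{equation}
For such $f$ and $g$ we can therefore define the bounded forms
\[
[g,f]_j:=\frac1{2\pi i}\int_{\gamma_j^+}g(\xi)\,
\overline{f(1/\overline\xi)}\,\frac{d\xi}\xi .
\]
Their sum over $j$ is $(g,f)$. This is Cauchy's theorem when $f=w^k$ and
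$g=h^{-l}\rho$, and the general case follows by continuity. Note that
$[\rho,f]_j=(a_j,f)$.

Define $R_j:H^2\to\HH^\perp$ by $(g,R_jf)=[g,f]_j$ for $g\in\HH^\perp$.
Then $\sum_jR_j=R$ on $H^2$, and $\sum_jR_j^*=\Pi_0$ on $\HH^\perp$. By
\eqref{carl},
\begin{equation}\label{Rj}
\|R_jf\|\lesssim\|f\|_{\gamma_j^-},\qquad
\|\Pi_NR_j^*g\|\lesssim\|\xi^{-N}g\|_{\gamma_j^+}.
\end{equation}
By \eqref{refl}, the coefficients of $R_jf$ in the orthonormal basis
$\{h^{-l-1}\rho\}_{l\ge0}$ of $\HH^\perp$ are
$(2\pi i)^{-1}\int_{\gamma_j^-}fh^l\rho\,dw$. Summing geometric series,
we find for $i\ne j$ that
\begin{gather}
|R_if(\xi)|\lesssim|\rho(\xi)|\int_{\gamma_i^-}|f\rho|\,|dw|,\qquad
\xi\in\gamma_j^+,\label{cross1}\\
|(R_if,R_jf)|\lesssim\int_{\gamma_i^-}|f\rho|\,|dw|
\int_{\gamma_j^-}|f\rho|\,|dw| .\label{cross2}
\end{gather}
Indeed, the resulting kernels $(h(\xi)-h(w))^{-1}$ and
$(1-h(w)\overline{h(w')})^{-1}$ are bounded for $w\in\gamma_i^-$,
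$\xi\in\gamma_j^+$ and $w'\in\gamma_j^-$, since $u_i\ne u_j$. For
$f\in w^NH^2$, the right side of \eqref{cross2} is
$O(\eta_i\eta_j\|f\|^2)$, by \eqref{weights} and \eqref{carl}. Hence
$\sum_j\|R_jf\|^2\le\|Rf\|^2+o(1)\|f\|^2$, and
\begin{equation}\label{loccontr}
\|R_j\Pi_N\|\le q+o(1).
\end{equation}

By \eqref{main}, $x=\sum_jx_j$, where $x_j:=\Pi_N(a_j+R_j^*y)$. Let
$\tilde\alpha_j$ be the sum of $\alpha_j$ and the measure
$y\,d\xi/(2\pi i\xi)$ on $\gamma_j^+$. Then
\begin{equation}\label{xj}
\hat x_j(k)=\int\xi^{-k}d\tilde\alpha_j\quad(k\ge N),\qquad
x_j(w)=\int\frac{(w/\xi)^N}{1-w/\xi}\,d\tilde\alpha_j(\xi).
\end{equation}
We measure the size of the solution by the following quantities:
\begin{gather*}
M_j:=\int|\xi|^{-N}d|\tilde\alpha_j|,\qquad M:=\sum_jM_j,\\
B_j:=N^{-\sigma_j/2}+\theta_jM+\|x_j\|
+\bigl\||w|^{-N/2}x\bigr\|_{\gamma_j^-}
+\bigl\||\xi|^{-N/2}y\bigr\|_{\gamma_j^+},\\
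Y:=\sum_j\eta_jB_j .
\end{gather*}
By \eqref{mass} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Mj}
M_j\lesssim N^{-(\sigma_j+1)/2}+\theta_jB_j .
\end{equation}

\begin{lemma}\label{local}
We have $M\lesssim N^{-(\sigma+1)/2}$ and
\begin{equation}\label{Y}
Y\lesssim N^{-\mu}+N^{-1-(s+\sigma)/2}\lesssim N^{-\mu}+N^{-(\sigma+3)/2}.
\end{equation}
At a cusp, $M_j=o(N^{-(\sigma+1)/2})$. At a corner,
\begin{equation}\label{moment}
\int|\xi|^{-N}|\xi-\omega_j|\,d|\tilde\alpha_j|\lesssim N^{-(\sigma+3)/2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For $i\ne j$ the set $\Sigma_i$ is at a positive
distance from $\gamma_j^-$. So \eqref{xj} gives
$|x-x_j|\lesssim|w|^NM$ on $\gamma_j^-$. Also
$\int_{\gamma_i^-}|x\rho|\,|dw|\lesssim\eta_iB_i$ by \eqref{weights}, so
\eqref{cross1} gives $|y-R_jx|\lesssim|\rho|Y$ on $\gamma_j^+$. Thus
\begin{equation}\label{far}
\bigl\||w|^{-N/2}(x-x_j)\bigr\|_{\gamma_j^-}\lesssim\theta_jM,\qquad
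\bigl\||\xi|^{-N/2}(y-R_jx)\bigr\|_{\gamma_j^+}\lesssim\eta_jY .
\end{equation}
The definition of $x_j$ can be written as
\[
x_j-\Pi_NR_j^*R_jx_j=\Pi_Na_j+\Pi_NR_j^*R_j(x-x_j)+\Pi_NR_j^*(y-R_jx).
\]
By \eqref{loccontr}, \eqref{coef}, \eqref{Rj} and \eqref{far}, it follows
that $\|x_j\|\lesssim N^{-\sigma_j/2}+\theta_jM+\eta_jY$. Next,
\eqref{carl} and \eqref{Rj} give $\|w^{-N}x_j\|_{\gamma^-}\lesssim\|x_j\|$
and $\|R_jx\|_{\gamma^+}\lesssim\|x\|_{\gamma_j^-}$. Using \eqref{far}
once more, we obtain
\begin{equation}\label{Bj}
B_j\lesssim N^{-\sigma_j/2}+\theta_jM+\eta_jY .
\end{equation}

For every $j$ we have $\eta_j\theta_j\lesssim N^{-(s+1)/2}$. Multiply
\eqref{Bj} by $\eta_j$, sum over $j$, and absorb the term $O(N^{-s}Y)$.
This gives
\begin{equation}\label{YM}
Y\lesssim N^{-\mu}+N^{-(s+1)/2}M .
\end{equation}
Insert \eqref{Bj} and \eqref{YM} into \eqref{Mj}. Since
$\mu\ge(s+\sigma)/2$ and $\theta_j\to0$, the result is
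\[
M_j\lesssim(N^{-1/2}+\theta_j)N^{-\sigma_j/2}
+o\bigl(N^{-(\sigma+1)/2}+M\bigr).
\]
Summation over $j$ proves the bound for $M$. The bound at a cusp and the
first inequality in \eqref{Y} follow. The second inequality in \eqref{Y}
is clear for $s\ge1$. If $s<1$, then $\nu<1$, so $s=\mu=\sigma$ and it
holds again.

At a corner, $|\xi|^{-N/2}|\xi-\omega_j|\lesssim1/N$ on $\Sigma_j$. By
\eqref{mass}, \eqref{carl} and \eqref{xnorm},
\[
\int|\xi|^{-N/2}d|\tilde\alpha_j|\lesssim N^{-(\sigma+1)/2}
+N^{-1/2}\|y\|\lesssim N^{-(\sigma+1)/2},
\]
which proves \eqref{moment}. \db

\subsection{The limit problem at a corner}

For a corner $z_j$, define
\[
\beta_j(p):=\frac{\Gamma(\frac12+p)\,\Gamma(\frac12+p/s_j)}
{\Gamma(\frac12+p/\lambda_j)^2}\;s_j^{\,p/s_j}\lambda_j^{-2p/\lambda_j}.
\]
This function is analytic and zero-free for $\operatorname{Re}p\ge0$, and
positive for $p\ge0$. Since $1+1/s_j=2/\lambda_j$, Stirling's formula
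gives $\beta_j(p)=1+O(1/|p|)$ in this half-plane. We set
\begin{equation}\label{defA}
A_j:=c_j/\beta_j(\sigma/2)\quad\mbox{if }\sigma_j=\sigma,\qquad
A_j:=0\quad\mbox{otherwise}.
\end{equation}
In the setting of Theorem \ref{thm1.2}, $\sigma_j=\sigma$ means
$\lambda_j=\lambda$, and then
$\beta_j(s/2)=\sqrt s\,\lambda^{-\nu}\Gamma(\nu)/\Gamma(\frac{1+\nu}2)^2$.
So \eqref{cj} and the identity
$\Gamma(\frac{1+\nu}2)\Gamma(\frac{1-\nu}2)=\pi/\cos\frac{\pi\nu}2$ turn
\eqref{defA} into \eqref{Aj}.

\begin{lemma}\label{limit}
Let $e_j:=(x,a_j)$. For every $j$, as $N\to\infty$,
\begin{equation}\label{lims}
N^\sigma e_j\to|A_j|^2/\sigma,\qquad
N^{(\sigma+1)/2}\omega_j^N\hat x_j(N)\to A_j .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} {\it Step 1: rescaling.} For
$\phi\in L^2(\R,dt/2\pi)$, write $\phi(t)=\int\hat\phi(r)e^{irt}dr$. Let
$Q_0$ and $Q_1$ be the projections that restrict $\hat\phi$ to $r\ge0$
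and to $r\ge1$. For $T>0$ and $\omega\in\T$, define a contraction into
$L^2$ by
\[
(S_{T,\omega}\phi)(\omega e^{it}):=\sqrt T\phi(Tt),\qquad|t|<\pi.
\]
We use $\approx$ for equality up to a term whose norm tends to zero.

To $f\in L^2$ associate the step function
$r\mapsto\sqrt T\omega^k\hat f(k)$, where $k=\lfloor Tr\rfloor$. This is
an isometry into $L^2(dr)$. The step function of $S_{T,\omega}\phi$ tends
to $\hat\phi$ as $T\to\infty$. For $\hat\phi\in C_c^\infty$ this follows
from Poisson summation, and in general from density. Hence
$\Pi_0S_{T,\omega}\phi\approx S_{T,\omega}Q_0\phi$. With
$S_j:=S_{N,\omega_j}$, we likewise have $\Pi_NS_j\phi\approx S_jQ_1\phi$.
By \eqref{coef},
\begin{equation}\label{rhs}
N^{\sigma/2}\Pi_Na_j\approx
\begin{cases}c_jS_jg,&\sigma_j=\sigma,\\0,&\sigma_j>\sigma,\end{cases}
\qquad\hat g(r):=r^{-(\sigma+1)/2}\,{\bf1}_{[1,\infty)}(r).
\end{equation}
Also $(S_i\phi,S_j\psi)$ tends to $(\phi,\psi)$ if $i=j$, and to $0$
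otherwise.

At a corner $z_j$, consider the unitary operator
\[
W\phi(t):=\sqrt{s_j}\,|t|^{(s_j-1)/2}\,
\phi(|t|^{s_j}\operatorname{sgn}t).
\]
For $T=s_jN^{s_j}/|d_j|^2$, Lemma \ref{lens} gives
$VS_{T,u_j}\phi\approx(d_j/|d_j|)S_jW\phi$. This holds first for
continuous $\phi$ with compact support in $\R\setminus\{0\}$, and then
for all $\phi$ by density. Since $P=V\Pi_0V^{-1}$, we conclude that
\begin{equation}\label{PS}
PS_j\phi\approx S_jWQ_0W^{-1}\phi .
\end{equation}

{\it Step 2: the limit equation.} For $\sigma_j=\sigma$ we solve
\begin{equation}\label{model}
Q_1WQ_0W^{-1}\chi_j=g,\qquad\chi_j=Q_1\chi_j .
\end{equation}
The representation
$\phi(\pm t)=\int\phi_\pm(\tau)t^{-1/2+i\tau}d\tau$, $t>0$, defines a
unitary map $\phi\mapsto(\phi_+,\phi_-)$ onto $L^2(\R;\C^2)$. For
$\phi=Q_0\phi$ put $\tilde\phi(p):=\int_0^\infty\hat\phi(r)r^{-1/2-p}dr$,
$p\in i\R$. We use the classical formula
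\[
\int_0^\infty r^{-1/2-i\tau}e^{irt}dr
=\Gamma(\tfrac12-i\tau)(-it)^{-1/2+i\tau}.
\]
It shows that the range of $Q_0$ consists of those $\phi$ for which
$(\phi_+,\phi_-)$ is parallel to $(1,-ie^{-\pi\tau})$ almost everywhere.
It also shows that $\phi_+(\tau)$ is then $\tilde\phi(-i\tau)$ times a
fixed zero-free function. Since
$(W\phi)_\pm(\tau)=s_j^{-1/2}\phi_\pm(\tau/s_j)$, the range of
$WQ_0W^{-1}$ corresponds to the vector $(1,-ie^{-\pi\tau/s_j})$. So, on
the range of $Q_0$, the operator $Q_0WQ_0W^{-1}$ multiplies
$\tilde\phi(\pm i\tau)$ by the squared cosine of the angle between these
two vectors, which is
\[
\frac{\cosh^2(\pi\tau/\lambda_j)}{\cosh(\pi\tau)\cosh(\pi\tau/s_j)}
=|\beta_j(i\tau)|^2 .
\]

Under $\phi\mapsto\tilde\phi$, the range of $Q_1$ becomes the Hardy space
of the right half-plane, and $\tilde g(p)=1/(p+\sigma/2)$ is its
reproducing kernel at $\sigma/2$. The projection of
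$\overline\beta_j\tilde g$ onto this space is
$\beta_j(\sigma/2)\tilde g$. Therefore \eqref{model} has the solution
\[
\tilde\chi_j(p)=\frac1{\beta_j(\sigma/2)\,\beta_j(p)\,(p+\sigma/2)}.
\]
It satisfies
\begin{equation}\label{chi}
(\chi_j,g)=\tilde\chi_j(\sigma/2)=\frac1{\sigma\beta_j(\sigma/2)^2},
\qquad\hat\chi_j(1+)=\frac1{\beta_j(\sigma/2)} .
\end{equation}
For the second formula, note that
$\tilde\chi_j-\tilde g/\beta_j(\sigma/2)=O(|p|^{-2})$. This difference
thus corresponds to a continuous function of $r>0$ that vanishes for
$r<1$.

By \eqref{rhs}--\eqref{model}, the function
$x^*:=\Pi_N\sum_{\sigma_j=\sigma}c_jS_j\chi_j$ satisfies
$\Pi_NPx^*\approx N^{\sigma/2}\Pi_N\rho$. The operators in \eqref{main}
have uniformly bounded inverses, so
\begin{equation}\label{xlim}
N^{\sigma/2}x\approx\sum_{\sigma_j=\sigma}c_jS_j\chi_j .
\end{equation}
Together with \eqref{rhs} and \eqref{chi}, this proves the first limit in
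\eqref{lims}.

{\it Step 3: the first coefficient.} Put
$X_j(k):=N^{(\sigma+1)/2}\omega_j^k\hat x_j(k)$ for $k\ge N$. By
\eqref{xj} and Lemma \ref{local}, these numbers are bounded, and they
tend to zero uniformly in $k$ at a cusp. At a corner, \eqref{moment}
gives $|X_j(k)-X_j(N)|\lesssim(k-N)/N$. Fix $r_0>0$, and average
\[
N^{(\sigma+1)/2}\omega_j^k\hat x(k)=\sum_i(\omega_j/\omega_i)^kX_i(k)
\]
over $N\le k<(1+r_0)N$. The right side gives $X_j(N)+O(r_0)+o(1)$. The
left side gives $(N^{\sigma/2}x,S_j\phi)+o(1)$, where
$\hat\phi=r_0^{-1}{\bf1}_{[1,1+r_0]}$. By \eqref{xlim}, this tends to
$c_jr_0^{-1}\int_1^{1+r_0}\hat\chi_j\,dr$ if $\sigma_j=\sigma$, and to
$0$ otherwise. Letting $r_0\to0$ and using \eqref{chi}, we obtain
$X_j(N)\to A_j$. \db

\subsection{Proofs of the theorems}

{\bf Proof of Theorems \ref{thm1.1}, \ref{thm1.2} and \ref{thm1.3}.}
By \eqref{ident}, the maximum principle and continuity, it suffices to
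study $I(u)$ for $u=h(w_0)$, where $w_0=e^{it_0}$ is not one of the
$\omega_j$. The Taylor coefficients of $E$ are
$(x,h^l\rho)=(2\pi i)^{-1}\int_\T x\rho h^{-l-1}dw$. Hence
\[
I(u)=\frac1{2\pi i}\int_\T x\rho\,\ell\,dw,\qquad\ell:=-\log(1-u/h).
\]
Let $w=e^{i\tau}$ with $t_0<\tau<t_0+2\pi$, and let $Z:=H(\tau)-H(t_0)$.
Then
\[
\ell=i(Z-\pi)-\log(1-e^{iZ}),
\]
with the principal logarithm. By \eqref{koebe}, $\operatorname{Im}Z>0$
when $0<\operatorname{Im}\tau\le\delta(\operatorname{Re}\tau)$. So this
formula continues $\ell$ to that region, and it shows that $\ell$
increases by $2\pi i$ when $\tau$ increases by $2\pi$. Cauchy's theorem
now gives
\begin{equation}\label{I12}
I(u)=\frac1{2\pi i}\int_{\gamma^-}x\rho\,\ell\,dw
+\int_{e^{-\delta(t_0)}w_0}^{w_0}x\rho\,dw=:I_1+I_2,
\end{equation}
where the second path is radial. (This is clear when $x$ is replaced by a
polynomial, and both sides are continuous on $H^2$.)

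{\it Estimate of $I_1$.} Put
$\Lambda_j(u):=-\log(N^{-s_j}+|u-u_j|)$. On $\gamma_j^-$, \eqref{geom}
implies $|h-u|\asymp v+|u-u_j|$, so that $\ell=-\log(v+|u-u_j|)+O(1)$. In
particular $(h-u_j)\ell$ is bounded, and
\[
h\ell=u_j\Lambda_j(u)+O\bigl(1+|\log(N^{s_j}v)|\bigr).
\]
By \eqref{refl},
$e_j=\overline{[\rho,x]_j}=(2\pi i)^{-1}\int_{\gamma_j^-}x\rho h^{-1}dw$.
The Cauchy--Schwarz inequality and \eqref{weights} therefore yield
\begin{equation}\label{I1}
I_1=\sum_ju_je_j\Lambda_j(u)+O(Y).
\end{equation}
If $w_0$ stays in a compact set
$\mathcal K\subset\T\setminus\{\omega_1,\ldots,\omega_m\}$, we have the
better formula $h\ell=u_j\ell(\omega_j)+O(v)$ on $\gamma_j^-$, with
$\ell(\omega_j)$ bounded. Since $e_j=O(N^{-\sigma})$ by \eqref{coef} and
\eqref{xnorm}, the second part of \eqref{weights} gives
\begin{equation}\label{I1K}
I_1=O(N^{-\sigma})+o(Y),\qquad w_0\in\mathcal K .
\end{equation}

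{\it Estimate of $I_2$.} Let $t_0\in\Delta_j$. On the radial path we have
$|\rho|\asymp|\rho(w_0)|$. The distance from the path to $\Sigma_i$ is at
least $c$ for $i\ne j$. It is at least $c\,\delta(t_0)$ for $i=j$,
because $\delta$ is Lipschitz. Thus \eqref{xj} gives
\begin{equation}\label{I2}
|I_2|\lesssim\frac{|\rho(w_0)|}N\left(M+\frac{M_j}{\delta(t_0)}\right).
\end{equation}
At a cusp $|\rho|/\delta$ is bounded, so $|I_2|\lesssim M/N$. At a corner
put $r:=|t_0-t_j|$, and note that $N^{-1/2}M+N^{1/2}M_j\lesssim B_j$ by
\eqref{Mj}. If $r\ge1/N$, then \eqref{I2} gives
\[
|I_2|\lesssim\frac{r^{(s_j-1)/2}M+r^{(s_j-3)/2}M_j}N
\lesssim\frac MN+\eta_jB_j .
\]
If $r<1/N$, we apply the Fej\'er--Riesz inequality to $x_j$, and the
bound $|x-x_j|\lesssim M$ to the rest. This gives
$|I_2|\lesssim r^{s_j/2}(\|x_j\|+r^{1/2}M)\lesssim\eta_jB_j$. In all
cases $|I_2|\lesssim M/N+Y$.

Combining this with \eqref{ident}, \eqref{I1} and Lemma \ref{local}, we
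obtain, uniformly on $L$,
\begin{equation}\label{final}
\varphi-J_{2n+1}=2\sum_ju_je_j\Lambda_j(\varphi)
+O\bigl(N^{-\mu}+N^{-(\sigma+3)/2}\bigr).
\end{equation}
This proves the upper bound in Theorem \ref{thm1.3}. As
$\sigma\ge\mu\ge s$, the error is $O(n^{-s}\log n+n^{-(s+3)/2})$. That is
Theorem \ref{thm1.1}, since $(s+3)/2=(3-\lambda)/(2-\lambda)$, and
$s\le3$ exactly when $\lambda\le3/2$. The finitely many small $n$ are
covered by $|J_{2n+1}|\le\pi$.

For the lower bound we distinguish three cases, according to which term
of \eqref{order} dominates. They are exhaustive because $\mu\le\sigma$.

{\it Case 1: $\mu=\sigma\le3$.} If $\sigma_j=\sigma$, then
$\mu_j\ge\sigma_j$, so $\kappa_j=0$ and $s_j=\sigma$. The remainder in
\eqref{final} is $O(N^{-\sigma})$. At any point of $\T$ all but at most
one of the $\Lambda_j$ are $O(1)$, and $\max|\Lambda_j|=s_j\log N$. Hence
\eqref{lims} gives
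\[
\|\varphi-J_{2n+1}\|_\infty
=\bigl(2\max_j|A_j|^2+o(1)\bigr)N^{-\sigma}\log N .
\]
This proves the lower bound in this case, and also \eqref{asA}.

{\it Case 2: $\sigma>3$ and $\mu\ge(\sigma+3)/2$.} Let
$w_0\in\mathcal K$. On the radial path we have
$(1-w/\xi)^{-1}=(1-w/\omega_j)^{-1}+O(|\xi-\omega_j|)$ for
$\xi\in\Sigma_j$. So \eqref{xj} and Lemmas \ref{local} and \ref{limit}
give
\[
x(w)=N^{-(\sigma+1)/2}w^N
\Bigl(\sum_j\frac{A_j\omega_j^{-n}}{\omega_j-w}+o(1)\Bigr).
\]
We integrate this to find $I_2$. By \eqref{I1K} and \eqref{Y},
$I_1=o(N^{-(\sigma+3)/2})$. Hence, uniformly on $\mathcal K$,
\begin{equation}\label{osc}
N^{\frac{\sigma+3}2}(\varphi-J_{2n+1})(\Psi(w_0))
=2w_0^{n+2}\rho(w_0)\sum_j\frac{A_j\omega_j^{-n}}{\omega_j-w_0}+o(1).
\end{equation}
Take $\mathcal K$ to be an arc. The functions $(\omega_j-w)^{-1}$ are
linearly independent on it, so the maximum modulus of the main term is at
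least $c\max_j|A_j|$ for every $n$. This proves the lower bound.

Under the hypothesis of \eqref{asB} we have $s=\mu=\sigma>3$. Then
\eqref{I1} and the first inequality in \eqref{Y} give
$I_1=O(N^{-s}\log N)=o(N^{-(s+3)/2})$ on all of $\T$. By \eqref{I2}, both
$N^{(s+3)/2}I_2$ and the main term of \eqref{osc} are
$O(|\rho(w_0)|/\delta(t_0))$. This quantity tends to zero at every
$\omega_j$, because all $s_j>3$. So \eqref{osc} holds uniformly on $\T$,
which is \eqref{asB}.

{\it Case 3: $\mu<\sigma$ and $\mu<(\sigma+3)/2$.} Choose $j$ with
$\mu_j=\mu$. Then $0<\kappa_j<\infty$, so $c_j'\ne0$ in \eqref{hcoef}.
The functions $h$ and $(\varphi-J_{2n+1})\circ\Psi$ have the same Fourier
coefficients for $k\ge2N$. Since the Fej\'er kernel has $L^1$ norm one,
\begin{align*}
\|\varphi-J_{2n+1}\|_\infty
&\ge\Bigl|\sum_{|l|<N}\Bigl(1-\frac{|l|}N\Bigr)\omega_j^{3N+l}\,
\hat h(3N+l)\Bigr|\\
&=N^{-\mu}\Bigl(|c_j'|\int_{-1}^1\frac{1-|r|}{(3+r)^{\mu+1}}\,dr+o(1)\Bigr).
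\end{align*}
Here the other junction points contribute $o(N^{-\mu})$, by partial
summation. This completes the proof. \db

\noindent{\bf Proof of Theorem \ref{thm2.1}.} Let
$k_N:=(Up_N,w^N)\in(0,1]$. The function $Up_N$ has no frequencies above
$N$, and $x$ has none below $N$. So \eqref{Px} gives
\[
(\sqrt{\varphi'},p_N)=(x,Up_N)=k_N\hat x(N).
\]
We show that $k_N\to1$. Since $Up_N$ is orthogonal to the kernel of
$\Pi_N|_\HH$, it equals $Pf$ for some $f\in w^NH^2$. Then
$1=(f,Up_N)=k_N\hat f(N)$, so $k_Nf=w^N+f_1$ with $f_1\in w^{N+1}H^2$. By
\eqref{contr},
\[
k_N^2=\|P(w^N+f_1)\|^2\ge1+\|f_1\|^2-\bigl(\|Rw^N\|+q\|f_1\|\bigr)^2
\ge1-\frac{\|Rw^N\|^2}{1-q^2},
\]
and $\|Rw^N\|\to0$ by \eqref{Rj}. Now \eqref{lims} yields
\begin{equation}\label{fpn}
(\sqrt{\varphi'},p_N)=N^{-(\sigma+1)/2}
\Bigl(\sum_jA_j\omega_j^{-N}+o(1)\Bigr).
\end{equation}

For $z\in G$, the function
\[
K(\cdot,z)=\frac{\overline{\sqrt{\varphi'(z)}}\,\sqrt{\varphi'}}
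{1-\overline{\varphi(z)}\varphi}
\]
is a positive multiple of the square root of the derivative of the
mapping normalized at $z$. We apply \eqref{fpn} to that mapping, and
recall that $A_j/d_j$ does not depend on the point of normalization.
Since $\overline{p_N(z)}=(K(\cdot,z),p_N)$, this gives \eqref{pn} at each
$z$. The bound $|\hat x(N)|\le M\lesssim N^{-(\sigma+1)/2}$ is uniform
for points of normalization in a compact set. Hence the analytic
remainders in \eqref{pn} are locally uniformly bounded, and Vitali's
theorem makes the convergence locally uniform. \db

\noindent{\bf Proof of Theorem \ref{thm1.4}.} By \eqref{Px},
$\sqrt{\varphi'}\,(E\circ\varphi)=\sum_{k\ge N}(\sqrt{\varphi'},p_k)p_k$.
We insert \eqref{fpn} and \eqref{pn}, and discard the oscillating cross
terms by partial summation. This gives
\[
N^\sigma E(u)\to\frac1\sigma\sum_j\frac{|A_j|^2}{1-\overline u_ju}
\]
uniformly on compact subsets of $D$. Since $\eps^2=(Px,\rho)=E(0)$, the
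first equality in \eqref{ident} proves the theorem. \db

\end{document}
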